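\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\begin{document}

\centerline{\bf LARGE DEVIATIONS OF PERMUTATION PATTERNS,}
\centerline{\bf AND ANALYTICITY OF OPTIMAL PERMUTONS}

\vspace{20pt}

{\footnotesize
The question whether entropy-maximizing permutons with prescribed pattern densities are analytic is answered. They are analytic at every point where the rate function satisfies a one-sided Lipschitz condition. This condition cannot be dropped: for a suitable finite set of patterns, a discontinuous density is the unique maximizer at an interior point of the feasible region. It is also shown that uniqueness can fail on an open set, and that for indecomposable patterns the entropy is finite throughout the interior.}

\vspace{15pt}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}

Let $\nu$ be a probability measure on $[0,1]^2$ with continuous marginals. If the marginals are uniform, $\nu$ is called a {\it permuton}. For a permutation (pattern) $\pi\in S_p$, denote by $t(\pi,\nu)$ the probability that $p$ independent points with law $\nu$, read from left to right, have ordinates in the order $\pi$. This is the mean of a $U$-statistic of degree $p$. Permutons form a weakly compact set on which $t(\pi,\cdot)$ is continuous, and they are the limits of sequences of permutations \cite{Hop}.

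Fix patterns $\pi_1,\dots,\pi_r$ of lengths $p_i\ge2$ and put $t(\nu)=(t(\pi_i,\nu))_{i\le r}$. The range $R\subset{\mathbb R}^r$ of this map is the {\it feasible region}. Write $D(\nu|\mu)$ for the Kullback-Leibler information, $\lambda$ for Lebesgue measure on the square, and $D(\nu)=D(\nu|\lambda)$. The entropy of $\nu$ is $-D(\nu)$. Put
\begin{equation}\label{rate}
I(\tau)=\min\{D(\nu):\ \nu \mbox{ is a permuton},\ t(\nu)=\tau\},
\end{equation}
with $I=+\infty$ outside $R$. The function $I$ is lower semicontinuous. When $I(\tau)<\infty$, the minimizers in (\ref{rate}) are called {\it optimal permutons}. Kenyon, Kr\'al', Radin and Winkler \cite{KKRW} derived the following result from the large deviation principle of \cite{Tr}.

\medskip
{\bf Theorem 1.1.} {\it Let $P_N(\tau,\varepsilon)$ be the probability that the densities of $\pi_1,\dots,\pi_r$ in a uniform random permutation of length $N$ are within $\varepsilon$ of $\tau\in R$. Then}
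$$\lim_{\varepsilon\to0}\lim_{N\to\infty}N^{-1}\ln P_N(\tau,\varepsilon)=-I(\tau).$$

The optimal permutons describe the typical shape of the permutations counted here. For the single pattern $12$ they are the explicit analytic densities that arise from the Mallows model \cite{St}. In \cite{KKRW} uniqueness and analyticity were proved for constraints of the special type $*\cdots*i$, and a phase transition was found for the pair $123,321$. For Gibbs permutations, the Euler-Lagrange equation and uniqueness at high temperature were obtained in \cite{BDMW}.

The recent survey \cite{BFW} lists finite entropy, uniqueness and analyticity in the relative interior of $R$ as its open Problem (10). We consider these questions in the following form. Let $\tau$ be an interior point of $R$.

\smallskip
(A) Does every optimal permuton at $\tau$ have an analytic density?

(U) Is the optimal permuton unique, at least for generic $\tau$?

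(F) Is $I(\tau)$ finite?
\smallskip

To study the regularity of $I$ we use the method of Nikitin \cite{Nik}, which develops that of \cite{NP}. There the Euler-Lagrange equation of an entropy problem for $U$-statistics is treated as an analytic operator equation in a space of bounded functions. Because the norm is uniform, the implicit operator theorem produces series that converge uniformly in an additional parameter. Our proof that the densities are analytic has a similar feature: we let one coordinate of the square be a parameter and expand in the other. This works at any distance from the uniform permuton. The proof requires a finite Lagrange multiplier, and we construct a highly degenerate $U$-statistic to show that this requirement is essential.

We answer (A) and (U) in the negative, and prove that (A) is true under a one-sided Lipschitz condition. Question (F) is answered for indecomposable patterns only.

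\section{Preliminaries and formulation of results}

Transforming each coordinate by its marginal distribution function turns any $\nu$ with continuous marginals into a permuton. This preserves $t(\nu)$ and does not increase $D(\nu)$. Hence
\begin{equation}\label{free}
t(\nu)\in R,\qquad D(\nu)\ge I(t(\nu))
\end{equation}
for all such $\nu$, whether or not the marginals are uniform.

We call $\tau$ a {\it calm} point if $I(\tau)<\infty$ and, for some $L$,
\begin{equation}\label{calm}
I(\tau')\ge I(\tau)-L|\tau'-\tau|\qquad\mbox{for all }\tau'.
\end{equation}
Since $I\ge0$, it is enough to check this for $\tau'$ near $\tau$. In particular, every point of differentiability of $I$ is calm.

\medskip
{\bf Theorem 2.1.} {\it For any finite set of patterns and any calm point $\tau$, every optimal permuton at $\tau$ has a density that is positive and real-analytic on the closed square.}
\medskip

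A minimizer $\mu$ of $D(\nu)-\beta\cdot t(\nu)$ is optimal at $t(\mu)$, and (\ref{calm}) holds there with $L=|\beta|$. So the limit shapes of the Gibbs permutations of \cite{BDMW} with uniform base measure are analytic for all patterns and all temperatures. The next theorem gives more calm points and describes the function $I$ itself.

\medskip
{\bf Theorem 2.2.} {\it {\rm(i)} The calm points are dense in $R$.

{\rm(ii)} If $I$ is finite and locally Lipschitz on an open set $O$, then it is real-analytic on an open subset of $O$ of full measure. For $r=1$ the exceptional set is discrete in $O$.

{\rm(iii)} For a single pattern of length $p$, the function $I$ is locally Lipschitz on $(0,1/p!)$, and almost every point of $R$ is calm.}
\medskip

Let $\mu_\eta$ be the checkerboard permuton, whose density is $1+\eta$ on $[0,\frac12]^2\cup[\frac12,1]^2$ and $1-\eta$ on the other two quarters of the square.

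\medskip
{\bf Theorem 2.3.} {\it There exist a finite set of patterns and $\eta_0>0$ such that, for $0<\eta<\eta_0$, the point $t(\mu_\eta)$ is interior to $R\subset{\mathbb R}^r$ and $\mu_\eta$ is the only optimal permuton at this point.}
\medskip

Thus an optimal permuton in the interior need not even have a continuous density. By Theorem 2.1, the points $t(\mu_\eta)$ are not calm.

In the direct sum $\alpha\oplus\beta$ of two patterns, $\beta$ is placed to the right of $\alpha$ and above it. In the skew sum $\alpha\ominus\beta$ it is placed to the right and below. A pattern is sum- or skew-{\it indecomposable} if it is not a sum of the corresponding kind. No pattern is a sum of both kinds, and the reflection $x\to1-x$ interchanges the two kinds.

\medskip
{\bf Theorem 2.4.} {\it {\rm(i)} For the patterns $12,123,321$ there is a non-empty open subset of ${\mathbb R}^3$ at each point of which there are at least two optimal permutons.

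{\rm(ii)} If all $\pi_i$ are sum-indecomposable, or all are skew-indecomposable, then $I$ is finite on the interior of $R$.}

\section{Analyticity.}

We use the same form of the implicit operator theorem as \cite{Nik}.

\medskip
{\bf Theorem 3.1} \cite[Theorem 22.2]{VT}. {\it Let $\Psi(W,s)$ be an analytic operator between Banach spaces, defined near $(W_0,s_0)$. Assume that $\Psi(W_0,s_0)=0$ and that $\Psi'_W(W_0,s_0)$ has a bounded inverse. Then for $s$ near $s_0$ the equation $\Psi(W,s)=0$ has exactly one solution in a fixed ball around $W_0$, and this solution is analytic in $s$.}
\medskip

{\it Proof of Theorem 2.1.} Let $\mu$ be optimal at $\tau$, with density $g$. For $\pi\in S_p$, let $\varphi_\pi(z)$ be $p$ times the probability that $z$ and $p-1$ independent points with law $\mu$ form the pattern $\pi$. This is a bounded continuous function on the square. Put $\varphi=(\varphi_{\pi_i})_{i\le r}$. For $\nu_\varepsilon=(1-\varepsilon)\mu+\varepsilon\nu$ we have
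\begin{equation}\label{first}
t(\nu_\varepsilon)=t(\mu)+\varepsilon\int\varphi\,d(\nu-\mu)+O(\varepsilon^2),
\end{equation}
where the remainder is uniform in $\mu$ and $\nu$.

We first derive the Euler-Lagrange equation. Let $D(\nu)<\infty$. By the convexity of $D$, (\ref{free}) and (\ref{calm}),
$$(1-\varepsilon)D(\mu)+\varepsilon D(\nu)\ge D(\nu_\varepsilon)\ge D(\mu)-L|t(\nu_\varepsilon)-t(\mu)|.$$
Letting $\varepsilon\to0$, we get $D(\nu)\ge D(\mu)-L|\int\varphi\,d(\nu-\mu)|$. Therefore the convex set
$$\Big\{(a,s):\ a=\int\varphi\,d(\nu-\mu),\ s\ge D(\nu)\ \mbox{ for some }\nu\Big\}$$
does not meet the open cone $\{s<D(\mu)-L|a|\}$, but contains its vertex. A separating hyperplane gives $\beta\in{\mathbb R}^r$ with $|\beta|\le L$ such that $\mu$ minimizes $D(\nu)-\beta\cdot\int\varphi\,d\nu$ over all probability measures. By the Gibbs variational principle,
\begin{equation}\label{EL}
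\ln g=\beta\cdot\varphi-\ln\int e^{\beta\cdot\varphi}d\lambda .
\end{equation}
In particular, $g$ is continuous and positive.

Now we regard the ordinates as parameters. Put $G(x)=g(x,\cdot)\in C[0,1]$ and $A_0=B_0=1$. For $j\ge1$ define elements of $C([0,1]^j)$ by
$$A_j(x)(y_1,\dots,y_j)=\int_{0<x_1<\dots<x_j<x}\ \prod_{i=1}^j g(x_i,y_i)\,dx_1\dots dx_j ,$$
and define $B_j(x)$ by the same integral over $x<x_1<\dots<x_j<1$. Then
\begin{equation}\label{chen}
A_j'=A_{j-1}\otimes G,\qquad B_j'=-G\otimes B_{j-1}.
\end{equation}
Summing over the place $j$ that the point $(x,y)$ occupies in the pattern, we find
\begin{equation}\label{phi}
\varphi_\pi(x,y)=p!\sum_{j=1}^p\int A_{j-1}(x)(y_1,\dots,y_{j-1})\,B_{p-j}(x)(y_{j+1},\dots,y_p)\prod_{i\ne j}dy_i .
\end{equation}
The $j$-th integral is over the set where $y_1,\dots,y_{j-1},y,y_{j+1},\dots,y_p$ are in the order $\pi$. It is a bounded bilinear map of $(A_{j-1},B_{p-j})$ into $C[0,1]$, and this map does not depend on $x$.

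Let $Y(x)=(A_j(x),B_j(x))_{1\le j<\max p_i}$, and let $E$ be the product of the corresponding spaces of continuous complex functions. By (\ref{EL}) and (\ref{phi}), $G(x)$ is the exponential of a fixed continuous polynomial in $Y(x)$. Hence (\ref{chen}) is a closed equation $Y'=Q(Y)$, where $Q:E\to E$ is an entire analytic operator.

Fix $x_0\in[0,1]$ and consider on $C([0,1];E)\times{\mathbb C}$ the operator
$$\Psi(W,s)(\xi)=W(\xi)-Y(x_0)-s\int_0^\xi Q(W(\xi'))\,d\xi'.$$
It vanishes at $W\equiv Y(x_0)$, $s=0$, and there $\Psi'_W$ is the identity. Theorem 3.1 gives a solution $W_s$ analytic in $s$. If $s$ is real and small and $x_0+s\in[0,1]$, then $\xi\to Y(x_0+s\xi)$ is a solution in the same ball. So $Y(x_0+s)=W_s(1)$.

It follows that $G$ extends to a bounded analytic $C[0,1]$-valued function on a complex neighbourhood of $[0,1]$. In other words, $g$ is analytic in $x$ uniformly in $y$. Transposing the square and inverting the patterns, we obtain the same statement with $x$ and $y$ interchanged.

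Joint analyticity follows by a classical argument of Bernstein. Let $a_{ij}$ be the coefficients of $g$ in products of the Chebyshev polynomials of $[0,1]$. The two statements just proved give $|a_{ij}|\le C\rho^{-i}$ and $|a_{ij}|\le C\rho^{-j}$ for some $\rho>1$. Thus $|a_{ij}|\le C\rho^{-(i+j)/2}$, and the double series converges in a complex neighbourhood of the square. \hfill$\square$

\section{The rate function.}

{\it Proof of Theorem 2.2.} (i) Permutons with bounded densities are weakly dense, so the points with $I(\tau_0)<\infty$ are dense in $R$. For such a point, let $\tau$ minimize $I(\tau)+L|\tau-\tau_0|$. Then $|\tau-\tau_0|\le I(\tau_0)/L$, and (\ref{calm}) follows from the triangle inequality. It remains to take $L$ large.

(ii) Let $K\subset O$ be a compact box. Condition (\ref{calm}) holds on $K$ with a single constant $L$. Hence all optimal permutons at points of $K$ satisfy (\ref{EL}) with $|\beta|\le L$.

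Formula (\ref{phi}) defines $\varphi$ for any continuous $g$. It is a polynomial operator which, like each of its derivatives, takes bounded sets of $C([0,1]^2)$ to uniformly Lipschitz sets. So (\ref{EL}) is an analytic equation for the pair $(u,\beta)$, where $u=\ln g$, and its derivative in $u$ is the identity minus a compact operator. For every solution, $g$ is a probability density and $0\le\varphi_{\pi_i}\le p_i$. By the Arzel\`a-Ascoli theorem, the solutions with $|\beta|\le L$ form a compact set.

Near each solution, project the equation onto the range of its derivative in $u$. By Theorem 3.1 the projected equation determines $u$ analytically in terms of $\beta$ and of its component in the finite-dimensional kernel. What is left is a finite system of analytic equations in finitely many variables. Since $t(g)$ and $D(g)$ are analytic in $u$, their values on the solutions with $|\beta|\le L$ form a compact subanalytic set $Z\subset{\mathbb R}^{r+1}$.

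By (\ref{free}), $I(\tau)=\min\{s:(\tau,s)\in Z\}$ for $\tau\in K$. Thus $I$ has a bounded subanalytic graph over $K$. Such a function is analytic outside a compact subanalytic set of dimension less than $r$, see \cite{DM}. This set is null, and it is finite if $r=1$.

(iii) Mixing a measure with $\lambda$ does not increase $D$, and it moves $t$ continuously to $1/p!$. Hence $I$ is non-increasing to the left of $1/p!$ and non-decreasing to the right. The region $R$ is an interval with left end $0$. By the density of bounded permutons and monotonicity, $I$ is finite inside it. So $I$ is differentiable almost everywhere on $R$.

After a reflection we may assume that $\pi$ is sum-indecomposable. Let $0<\tau<\tau'<1/p!$, let $\mu$ be optimal at $\tau'$, and let $\nu$ be uniform on $[0,a]^2$, where $a=\tau/(4p)$. If $z\in[0,a]^2$ belongs to a copy of $\pi$, then another point of that copy has a coordinate at most $a$. Therefore $\varphi_\pi\le2p^2a=p\tau/2$ on $[0,a]^2$. Also $\int\varphi_\pi d\mu=p\tau'$, so (\ref{first}) gives
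$$t(\nu_\varepsilon)\le\tau'-\varepsilon\tau+C\varepsilon^2 .$$
Take $\varepsilon=2(\tau'-\tau)/\tau$. For $\tau'$ close to $\tau$ we get $t(\nu_\varepsilon)\le\tau$, whence
$$I(\tau')\le I(\tau)\le D(\nu_\varepsilon)\le I(\tau')+\varepsilon\ln a^{-2}.$$
These estimates are locally uniform in $\tau$. \hfill$\square$

\section{A discontinuous optimal permuton}

In this section we prove Theorem 2.3. We start from a non-negative combination of pattern densities that vanishes at $\mu_\eta$. Its constituent patterns cannot serve as constraints, since they would put $t(\mu_\eta)$ on the boundary of $R$. We therefore exchange them for much longer patterns. The exchange alters the combination only by a very degenerate $U$-statistic, but it allows each density to be varied separately.

The first step follows the forcing of permutons by polynomials in their distribution functions \cite{GGKK}. The phenomenon obtained is similar to the abnormal minimizers of sub-Riemannian geometry \cite{Mon}.

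Throughout, $0\le\eta\le\frac12$ and $k=18$. Let $F_\nu(x,y)=\nu([0,x]\times[0,y])$. For a permuton $\nu$ put
$$\delta(\nu)=F_\nu(\tfrac12,\tfrac12)-\frac{1+\eta}4,$$
$$T_\eta(\nu)=\int_0^1\!\!\int_0^1\prod_{a\in\{x,1-x\}}\ \prod_{b\in\{y,1-y\}}\big(F_\nu(x,y)-xy-\eta ab\big)^2\,dx\,dy .$$

{\bf Lemma 5.1.} {\it There are polynomials $f_\alpha$ such that $T_\eta(\nu)=\sum_{\alpha\in S_k}f_\alpha(\eta)\,t(\alpha,\nu)$ for all permutons $\nu$. Moreover, $T_\eta(\mu_\eta)=0$ and $T_\eta(\nu)\ge c\,\delta(\nu)^{10}$, where $c>0$ is an absolute constant.}

\smallskip
{\it Proof.} The integrand is a polynomial of degree $16$ in $x,y,F_\nu$. Take for $x$ the abscissa of one sample point and for $y$ the ordinate of another. Each factor $x$, $y$ or $F_\nu(x,y)$ is the probability that a further point lies to the left of $x$, below $y$, or both. So the integral of each monomial is the probability of an event determined by the pattern of $18$ points.

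Next, $F_{\mu_\eta}=xy+\eta\min(x,1-x)\min(y,1-y)$, which gives $T_\eta(\mu_\eta)=0$. Finally, each of the four brackets equals $\delta$ at the centre of the square and is $3$-Lipschitz in each variable. Where $|x-\frac12|,|y-\frac12|\le|\delta|/12$, all four are therefore at least $|\delta|/2$ in absolute value. \hfill$\square$
\medskip

Let $n$ be large. For $\pi\in S_n$, let $h_\pi(\eta;z_1,\dots,z_{19})$ be the probability that $z_1,\dots,z_{19}$ and $n-19$ independent points with law $\mu_\eta$ form $\pi$. We write $\|\cdot\|$ for the total variation norm.

\medskip
{\bf Lemma 5.2.} {\it The functions $h_\pi$, $\pi\in S_n$, considered almost everywhere, span a space of dimension at most $Cn^{39}$, where $C$ is an absolute constant. If $\sum c_\pi h_\pi=0$, then for all absolutely continuous $\nu$
$$\Big|\sum c_\pi t(\pi,\nu)\Big|\le C'\|\nu-\mu_\eta\|^{20},$$
where $C'$ does not depend on $\eta$ or $\nu$.}

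\smallskip
{\it Proof.} Fix the order of the abscissas of the $z_i$ and $\frac12$, and likewise for the ordinates. The number of choices is an absolute constant. The horizontal and vertical lines through these values cut the square into rectangles on which $\mu_\eta$ is uniform. Given the rectangles into which the $n-19$ points fall, the probability of $\pi$ does not depend on the sizes of the rectangles or on $\eta$. Hence $h_\pi$ is a polynomial of degree at most $n$ in each of its $39$ real variables. This proves the first claim.

The sum $\sum c_\pi t(\pi,\nu)$ is the integral of a bounded symmetric kernel against $\nu^{\otimes n}$. Substitute $\nu=\mu_\eta+(\nu-\mu_\eta)$ and expand. Every term with at most $19$ factors $\nu-\mu_\eta$ is an integral of $\sum c_\pi h_\pi$, and so it vanishes. The other terms obey the stated bound. \hfill$\square$
\medskip

Put $\ell=\lfloor\sqrt n\rfloor$ and $M=n^{76}$. A {\it marker} is a pattern
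$$b=(k+1,k,\dots,1)\ominus b^\circ,\qquad b^\circ\in S_\ell .$$
Its length is $\ell'=\ell+k+1$. An {\it inflation} of a pattern is obtained by replacing each entry with an increasing run, possibly empty, of consecutive values.

\medskip
{\bf Lemma 5.3.} {\it For large $n$ there are $M$ markers such that, for any two of them $b$ and $b'$, no $\ell-k$ entries of $b^\circ$ form an inflation of $b'$.}

\smallskip
{\it Proof.} Choose the $M$ patterns $b^\circ$ independently and uniformly. An inflation of $b'$ is determined by the lengths of its runs, so at most $4^\ell$ inflations have length $\ell-k$. Any given $\ell-k$ entries of $b^\circ$ form a uniform pattern. The probability of failure is thus at most $M^2\ell^k4^\ell/(\ell-k)!$, which tends to zero. \hfill$\square$
\medskip

Now we choose the patterns. Put $m=n-k-\ell'$ and $c(b)=b\oplus(1,2,\dots,m)\in S_{n-k}$. An {\it insertion} is a triple $\theta=(P,V,\alpha)$, where $P,V\subset\{1,\dots,n\}$ have $k$ elements and $\alpha\in S_k$. There are at most $n^{36}$ insertions. For $c\in S_{n-k}$, let $\theta[c]\in S_n$ map $P$ onto $V$ in the order $\alpha$, and the complement of $P$ onto the complement of $V$ in the order $c$. Splitting a sample of $n$ points at random into $k$ and $n-k$ points gives
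\begin{equation}\label{prod}
t(\alpha,\nu)\,t(c,\nu)={n\choose k}^{-1}\sum_{P,V}t\big((P,V,\alpha)[c],\nu\big).
\end{equation}

Go through the insertions one at a time. At the step $\theta$, consider the functions $h_{\theta[c(b)]}$ for all markers $b$ not yet removed. Select a basis of their span from among them, and remove the corresponding set ${\cal M}_\theta$ of markers. By Lemma 5.2, at most $Cn^{75}<M$ markers are removed in all, so some marker $b_0$ survives. For every $\theta$ we then have
\begin{equation}\label{span}
h_{\theta[c(b_0)]}=\sum_{b\in{\cal M}_\theta}\gamma_b\,h_{\theta[c(b)]},
\end{equation}
where the numbers $\gamma_b$ do not depend on $\eta$. The sets ${\cal M}_\theta$ are disjoint. Denote their union by $\cal M$. Our patterns are
$$\pi_b=\theta[c(b)],\qquad b\in{\cal M}_\theta .$$

{\bf Lemma 5.4.} {\it For large $n$, the feasible region of the patterns $\pi_b$, $b\in\cal M$, contains the cube $[3^{-n}/n!,\,3^n/n!]^{\cal M}$. In particular, these patterns are distinct.}

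\smallskip
{\it Proof.} Place $M$ equal squares along the diagonal of $[0,\frac12]^2$, one for each marker. Divide the square of $b$ into an $\ell'\times\ell'$ grid. In each cell occupied by an entry of $b$, draw the middle third of the increasing diagonal. Let $\sigma_b$ be the uniform law on these $\ell'$ segments, and let $\sigma$ be the uniform law on the increasing diagonal of $[\frac12,1]^2$. Put $\varepsilon=(n!)^{-2/(2k+1)}$. For $w\in[0,1]^{\cal M}$ define
$$\nu_w=\varepsilon\lambda+\frac1{2M}\sum_b w_b\sigma_b+\Big(1-\varepsilon-\frac1{2M}\sum_b w_b\Big)\sigma .$$
The marginals of $\nu_w$ are continuous, and $t(\nu_w)$ is a polynomial in $w$.

Suppose that $w_b=0$. Assume that $n$ sample points form $\pi_b$ and that at most $k$ of them come from the component $\varepsilon\lambda$. Consider the points that represent $b$ and come from the other components. They include one of the first $k+1$ entries of $b$ and at least $\ell-k$ entries of $b^\circ$. Their pattern is a skew sum, hence sum-indecomposable. So they all lie in one of our diagonal squares, and it is not the square of $\sigma$. They therefore lie on the segments of some $b'\ne b$, which contradicts Lemma 5.3. Consequently,
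\begin{equation}\label{low}
t(\pi_b,\nu_w)\le(n\varepsilon)^{k+1}=n^{k+1}(n!)^{-1-1/(2k+1)}\qquad\mbox{if }w_b=0 .
\end{equation}

Suppose that $w_b=1$. Take the $\ell'$ segments of $b$, each of mass at least $1/(2M\ell')$. Divide the support of $\sigma$ into $m$ equal parts and take their middle thirds, each of mass at least $1/(12m)$. Points chosen one from each of these sets form $c(b)$.

On each axis, the projections of these sets are separated from one another, and from $0$ and $1$, by gaps of length at least $n^{-78}$. So we can add $k$ squares of side $n^{-79}$, projecting into the gaps, such that points chosen one from each of the $n$ sets form $\pi_b$. Each square has mass at least $\varepsilon n^{-158}$. Therefore, with an absolute constant $C$,
\begin{equation}\label{high}
t(\pi_b,\nu_w)\ge\frac{n!\,(\varepsilon n^{-158})^k}{(2M\ell')^{\ell'}(12m)^m}\ge e^{-Cn}(n!)^{-1+1/(2k+1)}\qquad\mbox{if }w_b=1 .
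\end{equation}

For large $n$, the bound (\ref{low}) is less than $3^{-n}/n!$ and the bound (\ref{high}) is greater than $3^n/n!$. Both hold for all values of the other coordinates of $w$. By the Poincar\'e-Miranda theorem, the map $w\to t(\nu_w)$ takes every value in the cube. \hfill$\square$
\medskip

{\it Proof of Theorem 2.3.} Fix $n$ for which the construction and Lemma 5.4 are valid. From now on constants may depend on $n$, but not on $\eta$. The density of $\mu_\eta$ lies between $\frac12$ and $2$, so
$$2^{-n}/n!\le t(\pi_b,\mu_\eta)\le2^n/n! .$$
By Lemma 5.4, $t(\mu_\eta)$ is an interior point of $R$.

Consider the following linear function of the constrained densities:
$$\Phi_\eta(\nu)={n\choose k}^{-1}\sum_{\theta=(P,V,\alpha)}f_\alpha(\eta)\sum_{b\in{\cal M}_\theta}\gamma_b\,t(\pi_b,\nu).$$
By (\ref{prod}), (\ref{span}) and Lemmas 5.1 and 5.2, every absolutely continuous permuton satisfies
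\begin{equation}\label{key}
\big|\Phi_\eta(\nu)-T_\eta(\nu)\,t(c(b_0),\nu)\big|\le C\|\nu-\mu_\eta\|^{20}.
\end{equation}
In particular, $\Phi_\eta(\mu_\eta)=0$.

Let $\nu$ be a permuton with $t(\nu)=t(\mu_\eta)$ and $D(\nu)\le D(\mu_\eta)$. Then $\Phi_\eta(\nu)=0$. Since $D(\mu_\eta)\le\eta^2$, Pinsker's inequality gives $\|\nu-\lambda\|\le\sqrt2\,\eta$. So for small $\eta$ we have $t(c(b_0),\nu)\ge1/(2(n-k)!)$. Now (\ref{key}), Lemma 5.1 and Pinsker's inequality yield
\begin{equation}\label{one}
|\delta(\nu)|\le C\|\nu-\mu_\eta\|^2\le2C\,D(\nu|\mu_\eta).
\end{equation}

Because the marginals are uniform, $\nu-\mu_\eta$ gives mass $\delta(\nu)$ to each of the two diagonal quarters and mass $-\delta(\nu)$ to each of the other two. Hence
\begin{equation}\label{two}
D(\nu|\mu_\eta)=D(\nu)-D(\mu_\eta)-2\delta(\nu)\ln\frac{1+\eta}{1-\eta}\le6\eta\,|\delta(\nu)| .
\end{equation}
If $12C\eta<1$, then (\ref{one}) and (\ref{two}) imply $D(\nu|\mu_\eta)=0$. Thus $\nu=\mu_\eta$. \hfill$\square$

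\section{Uniqueness and finite entropy}

Both parts of Theorem 2.4 use the following observation.

\medskip
{\bf Lemma 6.1.} {\it Assume that no non-zero polynomial vanishes on $R$. Then every neighbourhood of a point of $R$ contains an open ball consisting of values $t(\nu)$ of measures with bounded densities.}

\smallskip
{\it Proof.} Let ${\cal S}_j$ be the open simplex of positive probability densities that are constant on the dyadic squares of side $2^{-j}$. The map $t$ is polynomial on ${\cal S}_j$. The sets $t({\cal S}_j)$ increase with $j$, and their union is dense in $R$.

The polynomials vanishing on $t({\cal S}_j)$ form a prime ideal. These ideals decrease and have zero intersection. A chain of prime ideals in a polynomial ring in $r$ variables is finite, so they are zero for large $j$. For such $j$ the coordinates of $t$ are algebraically independent on ${\cal S}_j$. Hence $t$ has rank $r$ on a dense subset of ${\cal S}_j$, and the lemma follows. \hfill$\square$
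\medskip

{\it Proof of Theorem 2.4.} (i) Write $t_\pi=t(\pi,\nu)$ and $q=t_{231}+t_{312}$. Counting the increasing pairs in a triple of points, we obtain
$$q=2-3t_{12}+t_{123}-2t_{321}.$$
So $(t_{12},t_{321},q)$ are affine coordinates for the feasible region.

Consider the permutons made of three decreasing segments, of masses $a_1,a_2,a_3$, placed along the increasing diagonal. For them $q=0$, while $(t_{12},t_{321})=(1-\sum a_i^2,\sum a_i^3)$ fills a set with interior points. Thus any polynomial vanishing on $R$ is divisible by $q$. Since $q>0$ for all positive densities, the quotient also vanishes on $R$. Repeating the argument shows that the polynomial is zero, so Lemma 6.1 applies.

Let $\tau_0$ be the point $t_{12}=\frac49$, $t_{123}=0$, $t_{321}=\frac13$. At this point $q=0$. Samples from any permuton with these densities almost surely avoid $231$, $312$ and $123$. So they are direct sums of at most two decreasing patterns. The samples converge to the permuton, which therefore consists of two decreasing segments. Their masses must be $\frac13$ and $\frac23$, in either order, and both of these permutons do give $\tau_0$.

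Neither of them is invariant under the half-turn of the square. The invariant permutons form a compact set, so their image under $t$ misses a neighbourhood of $\tau_0$. By Lemma 6.1, this neighbourhood contains an open ball on which $I$ is finite. The half-turn preserves $D$ and the densities of $12$, $123$ and $321$. At every point of the ball it thus takes an optimal permuton to a different one.

(ii) By reflection, we may assume that the patterns are sum-indecomposable. Let $\tau$ be interior to $R$. Lemma 6.1 applies and gives an open ball $B$, with centre $\tau^0$, of values of measures with bounded densities.

Put a copy of a measure $\mu$, with mass $1-\varepsilon$, in $[0,\frac12]^2$, and a copy of $\nu$, with mass $\varepsilon$, in $[\frac12,1]^2$. A copy of $\pi_i$ cannot meet both squares. So its density in the resulting measure is
\begin{equation}\label{sum}
(1-\varepsilon)^{p_i}t(\pi_i,\mu)+\varepsilon^{p_i}t(\pi_i,\nu).
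\end{equation}
Fix $\varepsilon$ so small that the point $\tau'$ with coordinates $(\tau_i-\varepsilon^{p_i}\tau_i^0)/(1-\varepsilon)^{p_i}$ belongs to $R$. Choose $\mu$ with bounded density and with $t(\mu)$ so close to $\tau'$ that the point with coordinates
$$\varepsilon^{-p_i}\big(\tau_i-(1-\varepsilon)^{p_i}t(\pi_i,\mu)\big)$$
lies in $B$. This point equals $t(\nu)$ for some $\nu$ with bounded density. Then (\ref{sum}) equals $\tau_i$ for every $i$, and $I(\tau)<\infty$ by (\ref{free}). \hfill$\square$
\medskip

Two questions are not decided here. We have not proved (F) for sets that contain both a direct sum and a skew sum. Also, the set of patterns in Theorem 2.3 is very large. We do not know whether a single pattern can have a non-analytic optimal permuton at an interior point. By Theorem 2.2, this could happen only on a null set of densities above $1/p!$.

\begin{thebibliography}{99}

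\bibitem{BDMW} J. Borga, S. Das, S. Mukherjee, P. Winkler. Large deviation principle for random permutations. arXiv:2206.04660.

\bibitem{BFW} J. Borga, V. F\'eray, P. Winkler. Permutons. arXiv:2611.12104.

\bibitem{DM} L. van den Dries, C. Miller. Geometric categories and o-minimal structures. Duke Math. J. 84 (1996), 497--540.

\bibitem{GGKK} R. Glebov, A. Grzesik, T. Klimo\v{s}ov\'a, D. Kr\'al'. Finitely forcible graphons and permutons. J. Combin. Theory Ser. B 110 (2015), 112--135.

\bibitem{Hop} C. Hoppen, Y. Kohayakawa, C. G. Moreira, B. R\'ath, R. M. Sampaio. Limits of permutation sequences. J. Combin. Theory Ser. B 103 (2013), 93--113.

\bibitem{KKRW} R. Kenyon, D. Kr\'al', C. Radin, P. Winkler. Permutations with fixed pattern densities. Random Structures Algorithms 56 (2020), 220--250; arXiv:1506.02340.

\bibitem{Mon} R. Montgomery. Abnormal minimizers. SIAM J. Control Optim. 32 (1994), 1605--1620.

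\bibitem{Nik} Ya. Yu. Nikitin. Large deviations of $U$-empirical Kolmogorov-Smirnov tests, and their efficiency. arXiv:0906.0428.

\bibitem{NP} Ya. Yu. Nikitin, E. V. Ponikarov. Rough large deviation asymptotics of Chernoff type for von Mises functionals and $U$-statistics. Proc. St. Petersburg Math. Soc. 7 (1999), 124--167.

\bibitem{St} S. Starr. Thermodynamic limit for the Mallows model on $S_n$. J. Math. Phys. 50 (2009), 095208.

\bibitem{Tr} J. Trashorras. Large deviations for symmetrised empirical measures. J. Theoret. Probab. 21 (2008), 397--412.

\bibitem{VT} M. M. Vainberg, V. A. Trenogin. Theory of Branching of Solutions of Non-linear Equations. Noordhoff, Leyden, 1974.

\end{thebibliography}

\end{document}
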